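\documentclass{article}
\usepackage[a4paper, total={6in, 8in}]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\HK}{\mathcal{HK}}
\newcommand{\dd}{\,\mathrm{d}}

\title{Short Proofs for the Extension of Process Convergence and the Asymptotic Normality of Chatterjee's Rank Correlation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
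Kroll proved that Chatterjee's rank correlation, centred at its mean, is asymptotically normal for every bivariate distribution with a non-constant response. We give a short proof which uses no weak convergence of processes. Inserting one observation has asymptotically the same effect on the rescaled rank correlation as on an explicit sum of conditionally $1$-dependent terms, so by the Efron-Stein inequality the two have the same fluctuations. The limiting variance emerges as the variance of a single bounded random variable. We deduce that it vanishes only under perfect dependence, which answers a question of Kroll. We also give short, self-contained proofs of his two extension theorems, for functions of bounded Hardy-Krause variation and for V-processes.
\end{abstract}

\tableofcontents

\section{Introduction}
Let $(X_k,Y_k)$, $k \in \mathbb{N}$, be independent copies of a random vector $(X,Y) \in \mathbb{R}^2$. Sort the first $n$ pairs by their first coordinates, breaking ties uniformly at random, and call the second coordinates in this order $Y_{n,1}', \ldots, Y_{n,n}'$. With $r_i = \#\{j \leq n : Y_j \leq Y_{n,i}'\}$ and $l_i = \#\{j \leq n : Y_j \geq Y_{n,i}'\}$, the rank correlation of \citet{chatterjee} is
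$$
  \xi_n = 1 - \frac{n \sum_{i=1}^{n-1} |r_{i+1} - r_i|}{2 \sum_{i=1}^n l_i (n-l_i)}.
$$
We put $\xi_n = 1$ when the denominator vanishes. \citet[Theorem 4.1]{kroll} showed that $\sqrt{n}(\xi_n - \E\xi_n)$ has a normal limit as soon as $Y$ is not almost surely constant. Both variables may have atoms, and the conditional law of $Y$ may depend on $X$ in any measurable way. Our main purpose is to give a simple proof of this theorem in the same generality.

The case of independent $X$ and $Y$ is due to \citet{chatterjee}. \citet{linhan} treat continuous distributions. They establish a H\'ajek representation through a long series of covariance calculations and then apply the normal approximation of \citet{chatterjee08}; see \citet{gao} for further developments. \citet{chhaibi} study rank estimators of the Sobol' and Cram\'er-von Mises indices by martingale methods and obtain explicit variances. (We rely here on their abstract and on the account in \citealp{gao}, and make no detailed comparison with that work.) The only proof that we know to cover arbitrary distributions is Kroll's. It begins with a functional limit theorem for the empirical measure of the pairs $(Y_{n,i}', Y_{n,i+1}')$, which takes a modified logarithmic Sobolev inequality, chaining and a bracketing central limit theorem. Two general extension theorems carry this convergence over to V-processes. The Delta-method follows, and a second chaining argument supplies the moment bounds needed to centre at $\E\xi_n$.

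We only ask what happens to $\xi_n$ when one observation is added to the sample. The answer involves the new observation, its two neighbours and a few empirical averages, and for these averages a law of large numbers is enough. We then write down a sum $S_n$ which reacts to the new observation in the same way. One application of the Efron-Stein inequality reduces $\xi_n$ to $S_n$ in $L_2$, and this disposes of the ranks, the random denominator, the roughness of the conditional law and the centring all at once. Given the $X_k$, the sum $S_n$ is $1$-dependent apart from one term, and its mean and variance are exactly sums of i.i.d.\ variables. Its central limit theorem is therefore classical. The argument also gives convergence of $n\Var(\xi_n)$, and it shows that the limit is zero only if $Y$ is a function of $X$. This was known for continuous distributions \citep{linhan} and is left open in general by \citet[after Corollary 4.1]{kroll}.

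The ingredients have precedents. Proving a central limit theorem by applying the Efron-Stein inequality to the difference between a statistic and its linearisation is the method of \citet{delbarrio} in optimal transport, and the effect of inserting a point is the add-one cost of \citet{penrose}. Kroll uses the Efron-Stein inequality for one remainder term (his Lemma 6.3), and we share with him the quantile representation of $Y$ and the expansion of the ranks into indicators. The sum $S_n$ is a relative of the representation of \citet{linhan}, modified by a telescoping term in the manner of \citet{gordin}. Conditioning on the $X_k$ is standard for rank estimators \citep[e.g.][]{gamboa}, and Lemma \ref{lem:neighbours} adapts an argument of \citet{stone}.

Kroll's two extension theorems (his Theorems 3.1 and 3.4) are not needed in our proof. They are main results of his article in their own right, however, and we give short proofs of both. We do not reprove his functional limit theorem for the concomitants, which our argument bypasses, or his results on the bias and on mixing data.

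Section \ref{sec:prelim} lists the standard facts that we use. Section \ref{sec:extension} states the extension theorems, and Section \ref{sec:chatterjee} the results on $\xi_n$. Their proofs are in Sections \ref{sec:proofs_extension} and \ref{sec:proofs_chatterjee}, respectively, and are independent of each other.

\section{Preliminaries}
\label{sec:prelim}
\subsection{Basic Concepts and Notation}
\label{sec:notation}
We write $R_n \simeq R_n'$ if $R_n$ and $R_n'$ are bounded by a deterministic constant not depending on $n$, and $R_n - R_n' \to 0$ in probability. In this case $\E(R_n - R_n')^2 \to 0$.

Besides the classical limit theorems for i.i.d.\ data, the results on $\xi_n$ use three textbook facts. In the first two, $T$ is a square-integrable function of i.i.d.\ variables $Z_1, \ldots, Z_n$.
\begin{enumerate}
  \item \emph{Efron-Stein inequality} \citep[Theorem 3.1]{blm}. If $T$ is symmetric and $T^\circ$ is any square-integrable function of $Z_1, \ldots, Z_{n-1}$, then
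  \begin{equation}
    \label{eq:es}
    \Var(T) \leq n\, \E(T - T^\circ)^2.
  \end{equation}
  \item \emph{Bounded differences inequality} \citep[Theorem 6.2]{blm}. If replacing any one argument changes $T$ by at most $C/n$, then
  \begin{equation}
    \label{eq:bd}
    \Prob(|T - \E T| > \varepsilon) \leq 2\exp(-2n\varepsilon^2/C^2), \qquad \varepsilon > 0.
  \end{equation}
  \item \emph{Central limit theorem for $1$-dependent arrays} \citep{berk}. Suppose that the variables $W_{n,1}, \ldots, W_{n,n}$ are centred, $1$-dependent and bounded by a constant not depending on $n$. If $n^{-1}\Var(\sum_i W_{n,i}) \to v$, then $n^{-1/2}\sum_i W_{n,i} \rightsquigarrow \mathcal{N}(0,v)$. (For $v = 0$ this is Chebyshev's inequality.)
\end{enumerate}

The bounded real functions on a set $\mathcal{H}$ form the Banach space $\ell^\infty(\mathcal{H})$, with supremum norm $\|\cdot\|_\mathcal{H}$. Weak convergence $\rightsquigarrow$ and outer probability $\Prob^*$ are understood as in Chapter 1 of \citet{vdvw}; in particular, weak limits are Borel measurable. From that chapter we use the continuous mapping theorem, Slutsky's lemma and the Portmanteau inequality: if $G_n \rightsquigarrow G$, then $\limsup_n \Prob^*(G_n \in C) \leq \Prob(G \in C)$ for closed sets $C$.

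\subsection{The Hardy-Krause Variation}
Let $h : [0,1]^d \to \mathbb{R}$ and $e = (1, \ldots, 1)$. The quasi-volume of an axis-parallel box is the alternating sum of the values of $h$ at its vertices. The Vitali variation of $h$ is the supremum, over finite partitions of the cube into boxes, of the sum of the absolute quasi-volumes. Adding up the Vitali variations of $h$ on all faces of positive dimension that contain $e$, the cube included, gives the Hardy-Krause variation $\|h\|_{\mathrm{HK}}$.

We write $\HK(\infty)$ for the space of functions with $\|h\|_{\mathrm{HK}} < \infty$. For $0 < c < \infty$, the class $\HK(c)$ is given by the conditions $\|h\|_{\mathrm{HK}} < c$ and $\|h\|_\infty \leq c$. Let $\mathcal{F} = \{\ind_{[0,x]} : x \in [0,1]^d\}$, and let $\mathcal{G}$ consist of the limits of increasing sequences in $\mathcal{F}$. These are the indicators of the boxes $I_1 \times \cdots \times I_d$ in which every $I_k \subseteq [0,1]$ is an interval containing $0$. As products of monotone functions of single coordinates, they belong to $\HK(\infty)$.

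\section{Extension of Process Convergence}
\label{sec:extension}
The first result, Theorem 3.1 of \citet{kroll}, passes from boxes to functions of bounded variation.

\begin{definition}
  A linear map $T : \mathrm{span}(\mathcal{G}) \to \mathbb{R}$ is \emph{admissible} if (a) $Tf_k \to Tg$ whenever $f_k \in \mathcal{F}$ and $f_k \uparrow g$, (b) $T$ is continuous for $\|\cdot\|_\infty$, and (c) $T\ind_{[0,1]^d} = 0$.
\end{definition}

\begin{theorem}
  \label{thm:extension}
  Every admissible $T$ has a unique $\|\cdot\|_\infty$-continuous linear extension $\bar{T}$ to $\HK(\infty)$. Let $0 < c < \infty$, and let $G_n$ be processes with admissible sample paths such that $G_n \rightsquigarrow G$ in $\ell^\infty(\mathcal{F})$, with $G$ tight. After a change on a null set, $G$ has an extension $\bar{G}$ to $\HK(c) \cup \mathcal{G}$ such that:
  \begin{enumerate}
    \item $\bar{G}$ is Borel measurable and tight, and $\bar{G}_n \rightsquigarrow \bar{G}$ in $\ell^\infty[\HK(c)]$.
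    \item The paths of $\bar{G}$ satisfy (a) and are uniformly $\|\cdot\|_\infty$-continuous on $\HK(c)$.
    \item $\bar{G}$ is the image of $G$ under a continuous linear operator. Hence it is centred if $G$ is centred, and Gaussian if $G$ is Gaussian.
  \end{enumerate}
\end{theorem}

In the last item, `centred' and `Gaussian' refer to all continuous linear functionals of the process. For tight Gaussian processes this agrees with the pointwise notions \citep[cf.][Lemma 3.9.8]{vdvw}, and for centring it also does so whenever $\E\|G\|_\mathcal{F} < \infty$.\footnote{Pointwise centring alone is not inherited. Let $0 = t_0 < t_1 < \ldots \uparrow 1/2$, and let $N \in \mathbb{N}$ satisfy $\Prob(N > j) = 2^{-j}$. Let $G_n = G$ be the finite signed measure with distribution function $2^j\ind\{N > j\} - 1$ on $[t_j,t_{j+1})$ and $0$ on $[1/2,1]$. This function has mean zero at every point, but the mass of $[0,1/2)$ is always $-1$.}

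The second result, Theorem 3.4 of \citet{kroll}, passes from random measures to their powers.

\begin{definition}
  \label{def:Hm}
  Let $\mathcal{H}$ be a class of measurable real functions on a measurable space $\Omega$, and put $\mathcal{H}_1 = \mathcal{H}$. For $m \geq 2$, a bounded measurable $h : \Omega^m \to \mathbb{R}$ belongs to $\mathcal{H}_m$ if integrating out any $m-1$ of its arguments against any product of probability measures leaves an element of $\mathcal{H}$. We write $h_{\mu,i}$ for the result of integrating out all arguments but the $i$-th against $\mu$. For $T \in \ell^\infty(\mathcal{H})$ and $h \in \mathcal{H}_m$, put $T_\mu^{(m)}(h) = \sum_{i=1}^m T(h_{\mu,i})$.
\end{definition}

\begin{theorem}
  \label{thm:v}
  Let $P_n$ be random and $\mu_n, \mu$ deterministic probability measures on $\Omega$, and let $c_n \uparrow \infty$. Suppose that $\mu_n \to \mu$ and $c_n(P_n - \mu_n) \rightsquigarrow G$ in $\ell^\infty(\mathcal{H})$, where $G$ is tight and almost surely uniformly $\|\cdot\|_\infty$-continuous. Then $c_n(P_n^m - \mu_n^m) \rightsquigarrow G_\mu^{(m)}$ in $\ell^\infty(\mathcal{H}_m)$ for every $m \in \mathbb{N}$.
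\end{theorem}

The map $T \mapsto T_\mu^{(m)}$ is linear with norm at most $m$. Thus $G_\mu^{(m)}$ is Borel measurable and tight, and it is centred or Gaussian if $G$ is. If $G$ has covariance function $\Gamma$, then by definition that of $G_\mu^{(m)}$ is $\sum_{i,j}\Gamma(h_{\mu,i}, h_{\mu,j}')$.

\section{Chatterjee's Rank Correlation}
\label{sec:chatterjee}
Suppose that $Y$ is not almost surely constant, and let $F$ be its distribution function. Let $\tau(x,\cdot)$ be the quantile function of $Y$ given $X = x$. It is jointly measurable, since $\tau(x,u) \leq y$ is equivalent to $u \leq \Prob(Y \leq y \mid X = x)$. With $X$, $U$, $\tilde{U}$ independent and $U$, $\tilde{U}$ uniform on $(0,1)$, we may take $Y = \tau(X,U)$, and we put $\tilde{Y} = \tau(X,\tilde{U})$. Define
$$
  \chi_t(y,z) = |\ind\{y \geq t\} - \ind\{z \geq t\}|, \qquad \rho(y,z) = \int \chi_t(y,z) \dd F(t) = |F(y) - F(z)|.
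$$
The numerator and the denominator of $1 - \xi_n$ give rise to the quantities
\begin{align*}
  A & = \E\rho(Y,\tilde{Y}), & a(t) & = \E\chi_t(Y,\tilde{Y}),             \\
  B & = \E\rho(Y_1,Y_2),     & b(t) & = \E\chi_t(Y_1,Y_2) + 2\E\rho(t,Y).
\end{align*}
Since $Y = F^{-1}(F(Y))$ almost surely, $F(Y)$ is not almost surely constant, and so $B > 0$. Finally, let
$$
  q = a - \frac{A}{B}\,b, \qquad \kappa(x,u,v) = \rho(\tau(x,u),\tau(x,v)), \qquad \bar{\kappa}(x,u) = \int_0^1 \kappa(x,u,v) \dd v,
$$
and define the bounded function
\begin{equation}
  \label{eq:psi}
  \psi(x,u,v) = \kappa(x,u,v) + q(\tau(x,u)) + \bar{\kappa}(x,u) - \bar{\kappa}(x,v).
\end{equation}
The first two terms will reproduce the effect of a new observation on $\xi_n$. The last two are there to ensure that
\begin{equation}
  \label{eq:theta}
  \theta(x) = \int_0^1 \psi(x,u,v) \dd u \quad \text{does not depend on } v,
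\end{equation}
which holds because $\kappa$ is symmetric in $u$ and $v$.

\begin{theorem}
  \label{thm:clt}
  For every distribution of $(X,Y)$ under which $Y$ is not almost surely constant,
  $$
    \sqrt{n}(\xi_n - \E\xi_n) \rightsquigarrow \mathcal{N}(0,\sigma^2) \quad \text{and} \quad n\Var(\xi_n) \to \sigma^2, \qquad \text{where } \sigma^2 = \frac{\Var\psi(X,U,\tilde{U})}{B^2}.
  $$
\end{theorem}

For example, let $X$ and $Y$ be independent and $F$ continuous. Then $B = 1/3$ and $\psi = |u-v| + u(1-u) + v(1-v) - 1$, which has variance $2/45$. This gives Chatterjee's value $\sigma^2 = 2/5$.

\begin{corollary}
  \label{cor:variance}
  The variance $\sigma^2$ is zero if and only if $Y$ is almost surely a measurable function of $X$. Moreover, $\sigma^2$ equals the expression in Corollary 4.1 of \citet{kroll}, which is recalled in Eq.~\eqref{eq:kroll} below.
\end{corollary}

\section{Proofs for Process Convergence Extensions}
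\label{sec:proofs_extension}
\subsection{Functions of Bounded Hardy-Krause Variation}
The following approximation is due to \citet{pausinger} and \citet{aistleitner}, from whom Kroll quotes it. We include a condensed form of their construction, which avoids the decomposition into completely monotone functions.

\begin{lemma}
  \label{lem:approx}
  Every $h \in \HK(\infty)$ is a uniform limit of finite sums $h(e) + \sum_j w_j g_j$ with $g_j \in \mathcal{G}$ and $\sum_j |w_j| \leq \|h\|_{\mathrm{HK}}$.
\end{lemma}
\begin{proof}
  Consider a finite grid $J = J_1 \times \cdots \times J_d \subseteq [0,1]^d$ containing $e$. For $z \in J$, let $\partial_k h(z) = h(z) - h(z')$, where $z'$ is the next grid point in direction $k$, and let $\partial_k h(z) = h(z)$ if $z_k = 1$. Put $w = \partial_1 \cdots \partial_d h$. Then $w(e) = h(e)$, and the other $w(z)$ are, up to sign, the quasi-volumes of distinct grid cells in the faces containing $e$. By telescoping,
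  \begin{equation}
    \label{eq:grid}
    h(x) = \sum_{z \in J,\, z \geq x} w(z) \quad (x \in J), \qquad \sum_{z \neq e} |w(z)| \leq \|h\|_{\mathrm{HK}}.
  \end{equation}

  Let $\delta_k(s,t)$ be the supremum of $|h(x) - h(y)|$ over pairs with $x_k = s$ and $y_k = t$ whose other coordinates agree. Given $t_0 < \ldots < t_N$, choose such a pair for each $(t_{j-1},t_j)$, and a grid containing all chosen points. By Eq.~\eqref{eq:grid}, the $j$-th difference involves only weights $w(z)$ with $t_{j-1} \leq z_k < t_j$. Hence $\sum_j \delta_k(t_{j-1},t_j) \leq \|h\|_{\mathrm{HK}}$. The supremum $v_k(t)$ of these sums subject to $t_N \leq t$ is therefore bounded and non-decreasing, and $\delta_k(s,t) \leq v_k(t) - v_k(s)$ for $s < t$.

  For $\varepsilon > 0$, the level sets of $\lfloor v_k/\varepsilon \rfloor$ cut $[0,1]$ into finitely many intervals, possibly single points. Select a point in each, taking $1$ in the last, and let $\pi_k$ map each interval to its selected point. With $\pi(x) = (\pi_1(x_1), \ldots, \pi_d(x_d))$, we get $\|h \circ \pi - h\|_\infty \leq d\varepsilon$. Eq.~\eqref{eq:grid} for the grid of selected points gives $h \circ \pi = h(e) + \sum_{z \neq e} w(z)\ind\{\pi(\cdot) \leq z\}$. These indicators lie in $\mathcal{G}$ because each $\pi_k$ is non-decreasing.
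\end{proof}

Theorem \ref{thm:extension} is now the continuous mapping theorem on a closed subspace. No almost sure representation is required.

\begin{proof}[Proof of Theorem \ref{thm:extension}]
  By Lemma \ref{lem:approx}, $\mathrm{span}(\mathcal{G})$ is dense in $\HK(\infty)$, so (b) gives the unique extension $\bar{T}$. By (a), $|Tg| \leq \|T\|_\mathcal{F}$ for $g \in \mathcal{G}$. Together with (c) and the lemma, this yields $|\bar{T}h| \leq \|h\|_{\mathrm{HK}}\|T\|_\mathcal{F}$, which is Kroll's form of the Koksma-Hlawka inequality. Thus, with $\mathcal{H} = \HK(c) \cup \mathcal{G}$, the map $T|_\mathcal{F} \mapsto \bar{T}|_\mathcal{H}$ is well defined and linear, with norm at most $c \lor 1$. It extends to a continuous linear operator $L : E \to \ell^\infty(\mathcal{H})$ on the closure $E$ of its domain in $\ell^\infty(\mathcal{F})$.

  All $G_n|_\mathcal{F}$ lie in the closed set $E$, so $\Prob(G \in E) = 1$ by the Portmanteau inequality. Set $G = 0$ on the exceptional event and put $\bar{G} = LG$. This is Borel measurable and tight, and $\bar{G}_n = LG_n \rightsquigarrow LG$ by the continuous mapping theorem. Each path of $\bar{G}$ is the uniform limit on $\mathcal{H}$ of maps $\bar{T}_j$, where the $T_j$ are admissible and converge on $\mathcal{F}$ to the path of $G$. So $\bar{G}$ extends $G$, and it has property (a) and is uniformly continuous, since uniform limits preserve both properties.
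\end{proof}

\subsection{Product Measure Processes}
Here one telescoping identity replaces both the induction over $m$ and the coupling in Kroll's proof.

\begin{proof}[Proof of Theorem \ref{thm:v}]
  Let $m \geq 2$ and $G_n = c_n(P_n - \mu_n)$. Since
  $$
    P_n^m - \mu_n^m = \sum_{i=1}^m P_n^{i-1} \otimes (P_n - \mu_n) \otimes \mu_n^{m-i},
  $$
  we have $c_n(P_n^m - \mu_n^m)(h) = \sum_i G_n(h_{n,i})$, where $h_{n,i} \in \mathcal{H}$ arises from $h \in \mathcal{H}_m$ by integrating the arguments before the $i$-th against $P_n$ and those after it against $\mu_n$. Replace these measures by $\mu$ one at a time. All one-variable sections of $h$ lie in $\mathcal{H}$ (take Dirac measures in Definition \ref{def:Hm}), so
  $$
    \|h_{n,i} - h_{\mu,i}\|_\infty \leq \eta_n = m\left(\|P_n - \mu\|_\mathcal{H} \lor \|\mu_n - \mu\|_\mathcal{H}\right),
  $$
  and $\eta_n \to 0$ in outer probability. Let $\omega_\eta(T)$ be the supremum of $|T(f) - T(f')|$ over $f,f' \in \mathcal{H}$ with $\|f - f'\|_\infty \leq \eta$. Then
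  $$
    \left\|c_n(P_n^m - \mu_n^m) - (G_n)_\mu^{(m)}\right\|_{\mathcal{H}_m} \leq m\,\omega_{\eta_n}(G_n).
  $$
  As $\omega_\eta$ is continuous on $\ell^\infty(\mathcal{H})$, the Portmanteau inequality gives
  $$
    \limsup_{n \to \infty} \Prob^*(\omega_{\eta_n}(G_n) \geq \varepsilon) \leq \Prob(\omega_\eta(G) \geq \varepsilon)
  $$
  for all $\varepsilon, \eta > 0$, and the right-hand side vanishes as $\eta \downarrow 0$. Since $(G_n)_\mu^{(m)} \rightsquigarrow G_\mu^{(m)}$ by the continuous mapping theorem, Slutsky's lemma completes the proof.
\end{proof}

\section{Proofs for Chatterjee's Rank Correlation}
\label{sec:proofs_chatterjee}
\subsection{Inserting One Observation}
After a strictly increasing transformation, we may assume that $X \in [0,1]$. Realise the sample from i.i.d.\ triples $Z_i = (X_i,V_i,U_i)$ with independent coordinates, where $V_i$ and $U_i$ are uniform on $(0,1)$ and $Y_i = \tau(X_i,U_i)$. The $V_i$ break the ties: we sort the indices $1, \ldots, n$ lexicographically by $(X_i,V_i)$. Close the sorted list into a cycle, and let $p_n(i)$ be the predecessor of $i$. The permutation $p_n$ is measurable with respect to $\mathcal{X} = \sigma(X_i,V_i : i \in \mathbb{N})$, which is independent of the $U_i$.

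Throughout, $n \geq 4$, and the subscripts $-$ and $+$ stand for the predecessor and the successor of the index $n$. In passing from $n-1$ to $n$ observations, the edge $(-,+)$ of the cycle is replaced by the edges $(-,n)$ and $(n,+)$. The next lemma is all that we need in place of smoothness.

\begin{lemma}
  \label{lem:neighbours}
  Let $W_n = (U_-,U_n,U_+)$. Then $f(X_\pm,W_n) \simeq f(X_n,W_n)$ for every bounded Borel function $f$.
\end{lemma}
\begin{proof}
  By exchangeability, the law of $(X_i,X_{p_n(i)})$ does not depend on $i$. Since $p_n$ is a permutation, averaging over $i$ shows that $X_-$ has the law of $X$, and that
  $$
    \E|X_- - X_n| = \frac{1}{n}\,\E\sum_{i=1}^n |X_{p_n(i)} - X_i| \leq \frac{2}{n}.
  $$
  The same holds for $X_+$. The vector $W_n$ is uniform on $(0,1)^3$ and independent of $\mathcal{X}$. Hence $(X_\pm,W_n)$ and $(X_n,W_n)$ have a common law $Q$, which does not depend on $n$. For every Lipschitz function $g$, it follows that
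  $$
    \E|f(X_\pm,W_n) - f(X_n,W_n)| \leq 2\|f - g\|_{L_1(Q)} + 2\,\mathrm{Lip}(g)/n.
  $$
  This proves the claim, as Lipschitz functions are dense in $L_1(Q)$.
\end{proof}

Put $a_n(t) = n^{-1}\sum_{i=1}^n \chi_t(Y_i,Y_{p_n(i)})$, and define three symmetric functions of $Z_1, \ldots, Z_n$ by
$$
  A_n = \frac{1}{n}\sum_{k=1}^n a_n(Y_k), \qquad B_n = \frac{1}{n^3}\sum_{i,j,k=1}^n \chi_{Y_k}(Y_i,Y_j), \qquad S_n = \sum_{i=1}^n \psi(X_i,U_i,U_{p_n(i)}).
$$
The empirical distribution function $F_n$ of $Y_1, \ldots, Y_n$ satisfies
\begin{equation}
  \label{eq:Fn}
  \frac{1}{n}\sum_{k=1}^n \chi_{Y_k}(y,z) = |F_n(y) - F_n(z)|.
\end{equation}
Also, $\sum_{i,j}\chi_t(Y_i,Y_j) = 2l(n-l)$ with $l = \#\{i \leq n : Y_i \geq t\}$. Therefore
\begin{equation}
  \label{eq:ranks}
  n^2A_n = \sum_{i=1}^{n-1}|r_{i+1} - r_i| + |r_1 - r_n|, \qquad n^3B_n = 2\sum_{i=1}^n l_i(n - l_i).
\end{equation}
Deleting the last observation while keeping the normalising factors turns $A_n$ and $B_n$ into $A_n^\circ = (1 - 1/n)^2A_{n-1}$ and $B_n^\circ = (1 - 1/n)^3B_{n-1}$.

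\begin{lemma}
  \label{lem:increments}
  We have $A_n \simeq A$ and $B_n \simeq B$, and $\Prob(B_n < B/2)$ decays exponentially in $n$. Moreover, with $\Delta_n = \rho(Y_-,Y_n) + \rho(Y_n,Y_+) - \rho(Y_-,Y_+)$,
  $$
    n(A_n - A_n^\circ) \simeq \Delta_n + a(Y_n), \qquad n(B_n - B_n^\circ) \simeq b(Y_n), \qquad S_n - S_{n-1} \simeq \Delta_n + q(Y_n).
  $$
\end{lemma}
\begin{proof}
  \emph{The numerator.} Inserting the index $n$ into the cycle gives
  $$
    d_n(t) := na_n(t) - (n-1)a_{n-1}(t) = \chi_t(Y_-,Y_n) + \chi_t(Y_n,Y_+) - \chi_t(Y_-,Y_+) \in [0,2].
  $$
  Thus $|a_n - a_{n-1}| \leq 2/n$, and $\Var a_n(t) \leq 4/n$ by Eq.~\eqref{eq:es}. Lemma \ref{lem:neighbours} gives $\ind\{Y_- \geq t\} \simeq \ind\{\tau(X_n,U_-) \geq t\}$, so $\E a_n(t) = \E\chi_t(Y_n,Y_-) \to a(t)$. Hence $a_n(t) \simeq a(t)$ for each $t$. As $Y_n$ is independent of $a_{n-1}$, dominated convergence yields
  $$
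    \E|a_n(Y_n) - a(Y_n)| \leq \frac{2}{n} + \int \E|a_{n-1}(t) - a(t)| \dd F(t) \to 0.
  $$
  By exchangeability, $A_n \simeq n^{-1}\sum_k a(Y_k) \simeq \E a(Y) = A$. Finally, by Eq.~\eqref{eq:Fn} and the Glivenko-Cantelli theorem,
  $$
    n(A_n - A_n^\circ) = \frac{1}{n}\sum_{k<n} d_n(Y_k) + a_n(Y_n) \simeq \Delta_n + a(Y_n).
  $$

  \emph{The denominator.} Collecting the terms of $B_n$ in which an index equals $n$ gives $n(B_n - B_n^\circ) = b_{n-1}(Y_n) + \mathcal{O}(1/n)$, where
  $$
    b_n(t) = \frac{1}{n^2}\sum_{i,j=1}^n \left\{\chi_t(Y_i,Y_j) + 2\chi_{Y_j}(t,Y_i)\right\}.
  $$
  The means of $B_n$ and $b_n(t)$ are within $\mathcal{O}(1/n)$ of $B$ and $b(t)$, and replacing one observation changes either statistic by $\mathcal{O}(1/n)$. So Eq.~\eqref{eq:bd} gives $B_n \simeq B$, the exponential bound, and $b_n(t) \simeq b(t)$. By independence as above, $b_{n-1}(Y_n) \simeq b(Y_n)$.

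  \emph{The sum $S_n$.} Inserting the index $n$ gives
  $$
    S_n - S_{n-1} = \psi(X_n,U_n,U_-) + \psi(X_+,U_+,U_n) - \psi(X_+,U_+,U_-).
  $$
  By Lemma \ref{lem:neighbours} we may replace $X_+$ by $X_n$. In Eq.~\eqref{eq:psi}, all terms $\bar{\kappa}$ and two of the terms $q$ then cancel, which leaves
  $$
    S_n - S_{n-1} \simeq \kappa(X_n,U_n,U_-) + \kappa(X_n,U_+,U_n) - \kappa(X_n,U_+,U_-) + q(Y_n).
  $$
  The right-hand side is $\simeq \Delta_n + q(Y_n)$, because $F(\tau(X_n,U_\pm)) \simeq F(Y_\pm)$ by the same lemma.
\end{proof}

\subsection{Asymptotic Normality}
\begin{proof}[Proof of Theorem \ref{thm:clt}]
  \emph{Reduction to $S_n$.} The function $\phi(x,y) = x/\max\{y,B/2\}$ is Lipschitz on $[0,1]^2$. It is continuously differentiable near $(A,B)$, and its gradient at that point is $B^{-1}(1,-A/B)$. By Lemma \ref{lem:increments}, the points $(A_n,B_n)$ and $(A_n^\circ,B_n^\circ)$ are $\mathcal{O}(1/n)$ apart and tend to $(A,B)$ in probability. The mean value theorem and that lemma give
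  $$
    nB\left\{\phi(A_n,B_n) - \phi(A_n^\circ,B_n^\circ)\right\} \simeq \Delta_n + a(Y_n) - \frac{A}{B}\,b(Y_n) \simeq S_n - S_{n-1}.
  $$
  Apply Eq.~\eqref{eq:es} with $T = nB\phi(A_n,B_n) - S_n$ and $T^\circ = nB\phi(A_n^\circ,B_n^\circ) - S_{n-1}$. Since $T - T^\circ \simeq 0$, we obtain $\Var(T) = o(n)$.

  By Eq.~\eqref{eq:ranks}, $|1 - \xi_n - \phi(A_n,B_n)| \leq 2/(nB)$ if $B_n \geq B/2$. On the complementary event, which has exponentially small probability, this difference is at most $n^3 + 2/B$. Its $L_2$-norm is therefore $\mathcal{O}(1/n)$, and so
  \begin{equation}
    \label{eq:representation}
    \sqrt{n}(\xi_n - \E\xi_n) + \frac{S_n - \E S_n}{B\sqrt{n}} \to 0 \quad \text{in } L_2.
  \end{equation}

  \emph{The limit of $S_n$.} Let $D_i = \psi(X_i,U_i,U_{p_n(i)}) - \theta(X_i)$ and $\gamma(x) = \Var\psi(x,U,\tilde{U})$. Given $\mathcal{X}$, the $D_i$ are centred with variances $\gamma(X_i)$. They are also conditionally uncorrelated. Indeed, two terms which are not adjacent on the cycle are conditionally independent, and $D_iD_{p_n(i)}$ integrates to zero over $U_i$ by Eq.~\eqref{eq:theta}, because $D_{p_n(i)}$ does not involve $U_i$. Thus
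  $$
    \frac{S_n - \E S_n}{\sqrt{n}} = \frac{1}{\sqrt{n}}\sum_{i=1}^n \{\theta(X_i) - \E\theta(X)\} + \frac{1}{\sqrt{n}}\sum_{i=1}^n D_i =: L_n + M_n
  $$
  has variance exactly $\Var\theta(X) + \E\gamma(X) = B^2\sigma^2$.

  List the $D_i$ in sorted order and drop the first, which is bounded. Given $\mathcal{X}$, the remaining terms are $1$-dependent, and $n^{-1}\sum_i \gamma(X_i) \to \E\gamma(X)$ almost surely. The central limit theorem of Section \ref{sec:notation} shows that $\E[e^{\mathrm{i}sM_n} \mid \mathcal{X}] \to e^{-s^2\E\gamma(X)/2}$ almost surely, for every $s \in \mathbb{R}$. Since $L_n$ is an $\mathcal{X}$-measurable normalised i.i.d.\ sum,
  $$
    \E e^{\mathrm{i}s(L_n + M_n)} = e^{-s^2\E\gamma(X)/2}\,\E e^{\mathrm{i}sL_n} + o(1) \to e^{-s^2B^2\sigma^2/2}.
  $$
  Both assertions now follow from Eq.~\eqref{eq:representation}.
\end{proof}

\subsection{The Limiting Variance}
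\begin{proof}[Proof of Corollary \ref{cor:variance}]
  \emph{Degeneracy.} If $Y$ is a function of $X$, then $\tilde{Y} = Y$ almost surely. Hence $a = 0$, $A = 0$ and $\psi(X,U,\tilde{U}) = 0$ almost surely, so $\sigma^2 = 0$.

  Conversely, let $\sigma^2 = 0$. By Eq.~\eqref{eq:psi}, for almost every $x$ under the law of $X$, the function $\kappa(x,u,v)$ is almost everywhere the sum of a function of $u$ and a function of $v$. If $\nu_x$ denotes the law of $F(\tau(x,U))$, this implies
  $$
    |w_1 - w_2| + |w_3 - w_4| = |w_1 - w_4| + |w_3 - w_2|
  $$
  for $\nu_x^4$-almost all $(w_1, \ldots, w_4)$, and by continuity for all $w_1, \ldots, w_4$ in the support of $\nu_x$. Taking $w_1 = w_2$ and $w_3 = w_4$ shows that this support is a single point. So $F(Y) = \E[F(Y) \mid X]$ almost surely, and $Y = F^{-1}(F(Y))$ is almost surely a measurable function of $X$.

  \emph{Kroll's formula.} Let $P$ be the law of $(Y,\tilde{Y})$. For $s,t,u \in \mathbb{R}^2$, Kroll's kernels are $h_1^*(s,t,u) = \chi_{t_1}(s_1,s_2)$ and $h_2^*(s,t,u) = \ind\{u_1 < s_1 \leq t_1\}$, with means $\mu_1$ and $\mu_2$ under $P^3$. In the notation of Definition \ref{def:Hm}, put
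  $$
    f = \sum_{i=1}^3 \left(h_1^* - \frac{\mu_1}{\mu_2}h_2^*\right)_{P,i}, \qquad f_j = f(\tau(X,U_j),\tau(X,U_{j+1})),
  $$
  with $X$ independent of the $U_j$. Once its terms are collected by bilinearity, his expression for the variance reads
  \begin{equation}
    \label{eq:kroll}
    \frac{1}{4\mu_2^2}\Big\{\Var\E[f_1 \mid X] + \E\big[\Var(f_1 \mid X) + 2\Cov(f_1,f_2 \mid X)\big]\Big\}.
  \end{equation}
  We have $\mu_1 = A$ and $\mu_2 = B/2$. At the point $(y,z)$, the three projections of $h_1^*$ add up to $\rho(y,z) + a(y) + A$, and those of $h_2^*$ add up to
  $$
    \Prob(Y_1 < y \leq Y_2) + \Prob(Y_1 < Y_2 \leq y) + \Prob(y < Y_1 \leq Y_2) = b(y)/2.
  $$
  Hence $f(y,z) = \rho(y,z) + q(y) + A$, and
  $$
    \psi_j := \psi(X,U_j,U_{j+1}) = f_j - A + \bar{\kappa}(X,U_j) - \bar{\kappa}(X,U_{j+1}).
  $$
  The first term in the braces of Eq.~\eqref{eq:kroll} is thus $\Var\theta(X)$. The second is the limit of $N^{-1}\E\Var(f_1 + \cdots + f_N \mid X)$, which by telescoping is unchanged if each $f_j$ is replaced by $\psi_j$. The $\psi_j$ are conditionally uncorrelated by Eq.~\eqref{eq:theta}, so this limit is $\E\gamma(X)$. The expression \eqref{eq:kroll} therefore equals $\{\Var\theta(X) + \E\gamma(X)\}/B^2 = \sigma^2$.
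\end{proof}

\end{document}
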